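\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{parag}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Oeul}{\mathcal{O}}
\newcommand{\BirA}{\operatorname{Bir}(\aff^2)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Birational endomorphisms and zigzags]{Factorization and construction of all\\ birational endomorphisms of the affine plane}
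\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every birational endomorphism of $\aff^2$ factors into elementary steps of a single kind, provided that the intermediate surfaces are allowed to be surfaces completed by a chain of rational curves. The factorization is unique up to interchanging consecutive steps. This gives a construction of all birational endomorphisms, whose discrete data form explicit Hurwitz orbits in $\mathrm{SL}_2(\Integ)$, and we determine which data belong to irreducible endomorphisms. As an application, a nonsingular affine surface with an $\aff^1$-fibration over $\aff^1$ is birationally dominated by $\aff^2$ if and only if it contains $\aff^2$.
\end{abstract}

\maketitle

Fix an algebraically closed field $\bk$ of any characteristic, and write $\BirA$ for the monoid of birational morphisms $\aff^2\to\aff^2$ over $\bk$. Its units are the automorphisms. Two of its elements are \emph{equivalent} if they differ by automorphisms of the source and the target, and a non-unit is \emph{irreducible} if it is not a product of two non-units. The morphisms equivalent to $(x,y)\mapsto(x,xy)$ are called \emph{simple affine contractions} (SACs).

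Is there a factorization theorem for $\BirA$, comparable to the theorem of Jung and van der Kulk for automorphisms? In Abhyankar's seminar it was asked whether SACs and automorphisms generate the monoid. Russell found that they do not \cite[4.7]{Dai1}. Daigle \cite{Dai1,Dai2} developed the general theory and produced many irreducible elements. Cassou-Nogu\`es and Russell \cite{CR} brought affine ruled surfaces into the subject and described a further family. Shpilrain and Yu \cite{SY} showed how to recognize the products of SACs. Cassou-Nogu\`es and Daigle \cite{CD1} classified the endomorphisms whose missing curves have degree one in some coordinate system. They also proved that every generating set of $\BirA$ contains $|\bk|$ inequivalent irreducible elements, of unbounded degree, and judged the search for all irreducible elements to be probably hopeless. The classification problem is surveyed in \cite{CD2}. Every birational morphism of affine varieties is an affine modification \cite{KZ}, but this does not tell which modifications of $\aff^2$ are isomorphic to $\aff^2$.

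We show that there is a simple factorization theorem once the intermediate surfaces are not required to be planes. A \emph{zigzag surface} is the complement, in a nonsingular projective surface, of a chain of rational curves which is not negative semidefinite; the affine ones are known as Gizatullin surfaces. An \emph{attachment} enlarges such a surface by one affine line: one blows up a nonsingular point of the chain and leaves the exceptional curve out of the new boundary. Recall that each $f\in\BirA$ is an open immersion followed by the blowing-down of a minimal number $n(f)$ of curves. Theorem~\ref{factor} states that \emph{this minimal decomposition can be refined to
\[
\aff^2=S_0\subset S_1\subset\dots\subset S_n\longrightarrow\aff^2,\qquad n=n(f),
\]
where each inclusion is an attachment of zigzag surfaces, and that any two refinements are related by interchanges of consecutive steps.} The case $n=1$ is that of a SAC.

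The component on which an attachment is made is recorded by a primitive vector $v\in\Integ^2$, and the attachment acts on the chain through the transvection $T_v(w)=w+\det(v,w)v$. So $f$ gives a sequence $(v_1,\dots,v_n)$. Theorem~\ref{class} states that \emph{the sequences which occur are exactly those obtained from $(e_1,\dots,e_1,e_2,\dots,e_2)$ by Hurwitz moves. Those which occur for irreducible endomorphisms are exactly the ones for which the first coordinate of $T_{v_i}\cdots T_{v_1}(e_1)$ exceeds $1$ for $0<i<n$.} Once the sequence is fixed, the remaining choices of completions and points are free: all of them lead to endomorphisms of $\aff^2$. The description is therefore exhaustive and leaves no equation to be solved. It is not a list without repetitions, since different choices may give equivalent endomorphisms.

Several of our tools are borrowed. Attachments are the half-point attachments of \cite{Fuj}. The factorization of \emph{isomorphisms} through chains is due to Danilov and Gizatullin \cite{DG}; see also \cite{FKZ,BD}. Encoding a blowing-up of the boundary by a transvection is standard for log Calabi--Yau surfaces \cite{GHK}, and attachments are analogous to the cobordisms between lens spaces in \cite{ER}. The arithmetic Lemma~\ref{hurwitz} is close to a result of Orevkov \cite[Cor.~3]{Ore} on braids with three strings.

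Section~\ref{sec1} collects facts about trees and chains of rational curves. Section~\ref{sec2} proves the factorization theorem, for arbitrary zigzag surfaces. Section~\ref{sec3} deduces the description of $\BirA$ and a consequence for missing curves. Section~\ref{sec4} uses the factorization to decide which surfaces with an $\aff^1$-fibration over $\aff^1$ receive a birational morphism from $\aff^2$.

\medskip
\noindent{\bf Conventions.}
Surfaces are irreducible and nonsingular. A \emph{completion} of a surface $S$ is a projective surface $X\supseteq S$ whose boundary $X\setminus S$ is a simple normal crossing (SNC) divisor. We identify a reduced divisor with its support and with its set of components. A $(-1)$-curve is a complete nonsingular rational curve of self-intersection $-1$. A curve is a \emph{missing curve} of a birational morphism if it meets the image in a finite set, and a \emph{contracting curve} if it is mapped to a point. We put $e_1=(1,0)$ and $e_2=(0,1)$.

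\section{Trees, zigzags and frames}\label{sec1}

\begin{parag}\label{trees}
A \emph{tree} on a projective surface is an SNC-divisor with rational components whose dual graph is a tree. It is a \emph{chain} if that graph is linear, and it is \emph{big} if its intersection form is not negative semidefinite. A big chain is a \emph{zigzag}, and a \emph{zigzag surface} is a surface having a completion whose boundary is a zigzag.

A component of a tree $D$ is \emph{superfluous} if it is a $(-1)$-curve with one or two neighbours. To \emph{blow down} $D$ is to contract superfluous components successively. The \emph{branches} of $D$ at a component $H$ are the connected components of $D-H$. A branch is \emph{trivial} if it can be removed entirely by blowing down its own components, and \emph{essential} otherwise. The empty branch is counted as trivial.

Let $\delta(B)$ denote the determinant of the negative of the intersection matrix of $B$. A trivial branch $B$ is negative definite and has $\delta(B)=1$. By the factorization of birational morphisms into blowings-up, a branch $B$ at $H$ is trivial if and only if it is the exceptional locus of a birational morphism to a nonsingular surface under which $H$ stays nonsingular. Any $(-1)$-curve of an exceptional locus can be contracted first. Hence \emph{contracting a superfluous component other than $H$ does not change which branches at $H$ are essential.}
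\end{parag}

\begin{lemma}\label{local}
A tree $D$ can be blown down to a chain if and only if it has at most two essential branches at each component. In that case:
\begin{enumerate}
\item every tree obtained by blowing down $D$ can be blown down to a chain;
\item if $r$ is a component which survives in some blowing-down of $D$ to a chain, then at each $H\ne r$ at most one essential branch does not contain $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow $D$ down to a chain, and consider a component $H$ at the last stage at which it is present. It then has at most two neighbours, so all but two of its branches have been removed, and these are trivial. The branch containing a surviving $r\neq H$ has not been removed. This proves necessity and (b).

Conversely, the condition on branches is preserved by blowing down, by \ref{trees}. A tree without superfluous components has no nonempty trivial branch, so it is a chain if it satisfies the condition. This proves sufficiency and (a).
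\end{proof}

We call such a tree \emph{unbranched}, and a component $r$ as in (b) a \emph{root}. Note that in any blowing-down, some component of a given subtree survives unless that subtree is negative definite.

Two completions of a surface are dominated by a third. It follows that if one completion has a big unbranched tree as boundary then all do, and that this characterizes zigzag surfaces. Likewise the \emph{discriminant} $d(S)=|\delta(X\setminus S)|$ does not depend on the completion $X$.

A \emph{move} on a zigzag is the blowing-up of a node, the blowing-up of a nonsingular point on an end component, or the contraction of a superfluous component. Moves do not change the complement. The next fact is essentially in \cite{DG}; compare \cite[4.3]{FKZ}.

\begin{lemma}\label{moves}
Any two completions of a surface by zigzags are connected by moves.
\end{lemma}

\begin{proof}
Both zigzags are blowings-down of one unbranched tree $D$. We show by induction on the number of components that all chains obtained by blowing down $D$ are connected by moves. This is clear if $D$ is a chain. Otherwise, let two blowings-down begin with $E_1$ and $E_2$. If these curves are equal or disjoint, contract both and continue to a chain; by induction it is connected to each of the given chains.

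Suppose that $E_1\ne E_2$ meet. At a component with three or more neighbours there is a nonempty trivial branch $B$. The curves $E_1,E_2$ lie in a common branch, which is not $B$ because $E_1+E_2$ is not negative definite. So $B$ contains a superfluous component $E_3$ disjoint from both. Apply the first case to $E_1,E_3$ and to $E_3,E_2$.
\end{proof}

\begin{parag}\label{frames}
A \emph{frame} of a chain $Z=Z_1+\dots+Z_m$ is a sequence $w_0,\dots,w_{m+1}$ in $\Integ^2$ with
\[
\det(w_i,w_{i+1})=1\quad(0\le i\le m),\qquad w_{i-1}+w_{i+1}+(Z_i^2)\,w_i=0\quad(1\le i\le m).
\]
Any $w_0,w_1$ of determinant $1$ extend uniquely to a frame. We call $w_i$ the \emph{label} of $Z_i$. Each vector is obtained from the previous one by turning counterclockwise through less than $\pi$. In all they sweep out a \emph{sector}, whose total angle we denote by $\theta$.

The following facts depend only on the numbers $Z_i^2$, and belong to the usual dictionary for toric surfaces \cite[2.5, 2.6]{Ful}.
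\begin{enumerate}
\item We have $\delta(Z_i+\dots+Z_j)=\det(w_{i-1},w_{j+1})$. Hence $Z$ is negative definite if and only if $\theta<\pi$, and big if and only if $\theta>\pi$.
\item Blowing up $Z_i\cap Z_{i+1}$ inserts $w_i+w_{i+1}$ in the frame. Blowing up any nonsingular point of $Z$ on $Z_1$, or on $Z_m$, does the same with $i=0$, or $i=m$. (If $m=1$ we may choose either.) Thus frames are carried along by moves, and the sector does not change.
\item By the Euclidean algorithm, every primitive vector interior to the sector becomes a label after suitable blowings-up.
\item If the angle from $w_i$ to $w_j$ is $\pi$, the components strictly between them can be blown down to a single curve, of self-intersection $0$. If that angle is less than $\pi$ and $\det(w_i,w_j)=1$, they can be blown down entirely.
\end{enumerate}
Given a zigzag, make $-w_0$ a label and blow down the components between $w_0$ and $-w_0$ to one. We then have $w_2=-w_0$ and $Z_1^2=0$, and we say that $Z$ has been \emph{normalized on the left}. In this situation a \emph{shift} consists in blowing up $Z_1\cap Z_2$ and contracting the old $Z_1$. It replaces $w_1$ by $w_1-w_0$ and lowers $Z_2^2$ by $1$. An \emph{inverse shift} blows up another point of $Z_1$ and contracts the old $Z_1$. The same operations are available on the right.
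\end{parag}

\begin{definition}\label{attach}
Let $S=X\setminus Z$, where $Z$ is a zigzag. Blow up a point of a component $Z_i$ which is not a node of $Z$, and let $Z'\subset X'$ be the strict transform of $Z$. If $Z'$ is big, we call the inclusion $S\subset S'=X'\setminus Z'$ an \emph{attachment}. Then $S'\setminus S\cong\aff^1$.
\end{definition}

For a primitive $v\in\Integ^2$ put
\[
T_v(w)=w+\det(v,w)\,v .
\]
Then $T_v=T_{-v}\in\mathrm{SL}_2(\Integ)$. This map fixes the line $\Reals v$ and turns every other vector clockwise, through an angle less than $\pi$. An attachment on $Z_i$ lowers $Z_i^2$ by $1$. So we obtain a frame of $Z'$ from one of $Z$ by keeping $w_0,\dots,w_i$ and applying $T_{w_i}$ to $w_{i+1},\dots,w_{m+1}$.

\begin{lemma}\label{onestep}
Let $D'$ and $D=D'+C$ be big unbranched trees on $X$, where $C$ is one curve. Then $X\setminus D\subset X\setminus D'$ is an attachment.
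\end{lemma}

\begin{proof}
It is enough to modify the completion so that $D'$ is a chain, $C\cdot D'=1$ and $C^2=-1$. Contracting components of $D'$, we may assume that no component other than $C$ is superfluous in $D$.

Suppose that some $H$ has at least three neighbours in $D$. A nonempty trivial branch of $D$ contains a superfluous component, hence contains $C$. So $H$ has exactly three branches, of which the one containing $C$, say $B$, is trivial and the other two are essential. Since $D'$ is unbranched, $B-C$ is trivial. If $B\ne C$, then $B-C$ contains a component $G$ which is superfluous in $D'$ but not in $D$. Thus $G$ meets $C$ and has three neighbours in $D$. What we just proved, applied to $G$, shows that $C$ is a trivial branch at $G$. Then $C^2=G^2=-1$, which is impossible as $B$ is negative definite. So $B=C$. It follows that $C^2=-1$, that $H$ is unique, and that $D'$ is a chain.

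Suppose now that $D=C+Z_1+\dots+Z_m$ is a chain. Normalize $D'$ on the left, choosing the centres away from $C$. Then $D$ remains a chain with $C$ meeting $Z_1$. A shift raises $C^2$ by $1$, and an inverse shift centred at $C\cap Z_1$ lowers it by $1$. So we can reach $C^2=-1$.
\end{proof}

\section{Birational morphisms of zigzag surfaces}\label{sec2}

Throughout this section $U\subseteq Y$ is an open immersion of zigzag surfaces which is \emph{minimal}, in the sense that $Y\setminus U$ contains no $(-1)$-curve.

\begin{lemma}\label{snc}
Some completion $X$ of $Y$ is also a completion of $U$.
\end{lemma}

\begin{proof}
Let $X_0$ be a completion of $Y$. The set $X_0\setminus U$ is connected, being the image of the boundary of a completion of $U$; so it is a union of curves. Let $\sigma:X\to X_0$ be its minimal embedded resolution. Then $D=X\setminus U$ is an unbranched tree which contains the big tree $D'=\sigma^{-1}(X_0\setminus Y)$. So $D$ has a root $r\in D'$.

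Suppose that $\sigma$ is not an isomorphism over $Y$. Then it contracts a $(-1)$-curve $E$ disjoint from $D'$, and $E$ has at least three neighbours in $D$ by minimality of $\sigma$. By \ref{local}(b) there is a nonempty trivial branch $B$ at $E$ not containing $r$. Now $E+B$ is not negative definite and is disjoint from $D'$. This contradicts the Hodge index theorem.
\end{proof}

\begin{parag}\label{setup}
Fix such an $X$ and put $D=X\setminus U$, $D'=X\setminus Y$. Then:
\begin{equation}\label{hyp}
\begin{minipage}{.85\textwidth}\itshape
$D'\subseteq D$ are big unbranched trees, and no component of $D$ disjoint from $D'$ is a $(-1)$-curve.
\end{minipage}
\end{equation}
This property is inherited by every pair of unbranched trees $\Delta'\subseteq\Delta$ lying between $D'$ and $D$.

Let $H\in D'$ and let $B$ be a branch of $D$ at $H$. For a tree $\Delta$ between $D'$ and $D$, the components common to $B$ and $\Delta$ form a branch $B\cap\Delta$ of $\Delta$, possibly empty. Put $B'=B\cap D'$. We say that $B$ is
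\begin{itemize}
\item \emph{opening} if $B'$ is trivial and $B$ is essential;
\item \emph{closing} if $B'$ is essential and $B$ is trivial.
\end{itemize}
We want to build $D$ from $D'$ one component at a time without ever creating three essential branches. Roughly, this is done by completing closing branches before opening ones. We first check that a branch which is trivial at the beginning and at the end causes no trouble.
\end{parag}

\begin{lemma}\label{convex}
If $B'$ and $B$ are trivial, then $B\cap\Delta$ is trivial for every tree $\Delta$ between $D'$ and $D$.
\end{lemma}

\begin{proof}
Assume that $B\ne B'$. Let $\sigma$ contract $B'$, and let $P$ be the point where $\sigma(B)$ meets $\sigma(H)$. The contraction of $B$ factors through $\sigma$. So $\sigma(B)$ arises by blowing up points over a point of the nonsingular image of $H$. In particular $\sigma(H)+\sigma(B)$ is an SNC-divisor, and just one component $C$ of $\sigma(B)$ passes through $P$.

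The other components of $\sigma(B)$ are isomorphic images of components disjoint from $D'$. By \eqref{hyp}, $C$ is the only $(-1)$-curve of $\sigma(B)$. Hence each centre lies on the preceding exceptional curve, and $C$ is the last exceptional curve. Since $C$ meets $\sigma(H)$, all centres lie on the images of $H$. Thus $\sigma(B)$ is a chain whose self-intersections, starting from $\sigma(H)$, are $-1,-2,\dots,-2$. The branch $B\cap\Delta$ blows down to an initial segment of this chain, which is trivial.
\end{proof}

\begin{proposition}\label{first}
Assume \eqref{hyp} and $D'\ne D$. Let $r'$ be a root of $D'$, and let $r\in D'$ be a root of $D$. There is a component $c$ of $D-D'$ meeting $D'$ such that:
\begin{enumerate}
\item if, at some $H\in D'$, $B_1$ is an opening branch containing $c$ and $B_2$ is a closing branch, then $r'\in B_1$ or $r\in B_2$;
\item $D'+c$ is unbranched.
\end{enumerate}
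\end{proposition}

\begin{proof}
Call a branch of $D$ \emph{available} if it contains neither $r$ nor $r'$ and is not contained in $D'$. Walk in $D$, starting from $r'$, according to the following rule. If there is an available branch at the current component, step into one, choosing a closing one if possible. If there is none, step towards $r$. Stop on leaving $D'$.

The path from $r'$ to $r$ lies in $D'$, and $D'\neq D$, so some component of this path has an available branch. Once the walk has left the path, it finds an available branch at each component of $D'$ that it reaches. It never backtracks, so it ends at a component $c\notin D'$ meeting $D'$.

(a) Suppose that $r'\notin B_1$ and $r\notin B_2$. The walk starts outside $B_1$ and ends inside, so it steps from $H$ into $B_1$. Being closing, $B_2$ is not contained in $D'$. If $r'\in B_2$, then $H$ is on the path from $r'$ to $r$, and the walk found no available branch before reaching $H$; this gives $B_2\subseteq D'$, which is false. So $B_2$ is available. But then the rule forbids the step into $B_1$.

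(b) Suppose that $D'+c$ has three essential branches at $H$. Then $H\in D'$. Let $B_1$ be the branch of $D$ at $H$ containing $c$. Since $D'$ is unbranched, $B_1'$ is trivial, $B_1'+c$ is essential, and there are two further branches $B_2,B_3$ with $B_2',B_3'$ essential. By \ref{convex}, $B_1$ is opening. By \ref{local}(b), $r'\notin B_1$. Since $D$ is unbranched, one of $B_2,B_3$ is closing, say $B_2$. By (a), $r\in B_2$; by (a) again, $B_3$ is not closing. So $B_1$ and $B_3$ are essential branches of $D$ which do not contain $r$, and $H\ne r$. This contradicts \ref{local}(b).
\end{proof}

\begin{definition}
A \emph{filtration} of $U\subseteq Y$ is a sequence of attachments $U=S_0\subset S_1\subset\dots\subset S_n=Y$. Two filtrations are \emph{adjacent} if they differ in exactly one term. This means that two consecutive components of $Y\setminus U$ are attached in opposite orders.
\end{definition}

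\begin{theorem}\label{factor}
Every minimal open immersion $U\subseteq Y$ of zigzag surfaces has a filtration. Any two filtrations are joined by a sequence of adjacent filtrations.
\end{theorem}

\begin{proof}
Let $n$ be the number of components of $D-D'$. By an \emph{ordering} we mean a numbering $c_1,\dots,c_n$ of these components such that every $D'+c_1+\dots+c_j$ is an unbranched tree. By \ref{onestep}, taking complements gives a bijection between orderings and filtrations. Orderings exist, by repeated use of \ref{first}(b). The same holds for any pair of nested unbranched trees between $D'$ and $D$.

Call two orderings \emph{linked} if they are joined by transpositions of consecutive terms, passing through orderings only. We show by induction on $n$ that all orderings are linked. This is obvious for $n\le2$, so let $n\ge3$. By induction, orderings with the same first term are linked, and so are orderings with the same last term. Moreover, if $a$ is the first term of some ordering and $z\ne a$ is the last term of some ordering, then there is an ordering $(a,\dots,z)$: apply existence to $D'+a\subseteq D-z$.

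Consider two orderings with first terms $a\ne b$. If some ordering ends with $z\notin\{a,b\}$, they are linked through $(a,\dots,z)$ and $(b,\dots,z)$. So assume that every ordering ends with $a$ or $b$. The given ones are then of the form $(a,\dots,b)$ and $(b,\dots,a)$. It suffices to find an ordering with first term $c\notin\{a,b\}$, for they will be linked through $(c,\dots,b)$ and $(c,\dots,a)$.

The tree $\Delta=D'+a+b$ is not unbranched; otherwise some ordering would begin with $a,b$ and end with a third component. So $\Delta$ has at least three essential branches at some $H$, and necessarily $H\in D'$. Let $B_a,B_b$ be the branches of $D$ at $H$ containing $a,b$. Let $s$ be the number of other branches $B$ for which $B'$ is essential. We claim that $B_a$ and $B_b$ are opening and that there is a closing branch at $H$.

If $B_a=B_b$, then $s=2$, $B_a'$ is trivial and $B_a\cap\Delta$ is essential. So $B_a$ is opening by \ref{convex}. As $D$ is unbranched, one of the two other branches is closing.

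If $B_a\ne B_b$, then $s\ge1$. Recall that $D'+a$ and $D'+b$ are unbranched. If $s=2$, this forces $B_a\cap\Delta$ and $B_b\cap\Delta$ to be trivial, contrary to the choice of $H$. So $s=1$ and both are essential. Looking again at $D'+a$ and $D'+b$, we see that $B_b'$ and $B_a'$ are trivial. So $B_a,B_b$ are opening by \ref{convex}, and the third branch is closing. This proves the claim.

Let $B$ be a closing branch at $H$. Blow down $D'$ to a chain, beginning with $B_a'$ and $B_b'$; this gives a root $r'$ of $D'$ outside $B_a\cup B_b$. Blow down $D$ to a chain, beginning with $B$; since $D'$ is big, this gives a root $r\in D'$ of $D$ outside $B$. The component $c$ provided by \ref{first} is the first term of an ordering by part (b), and lies outside $B_a\cup B_b$ by part (a).
\end{proof}

\begin{parag}\label{mindec}
Let $f:U\to V$ be a birational morphism of surfaces, with $V$ affine. By \cite[1.1, 1.2]{Dai1}, $f$ factors as an open immersion $U\subseteq Y$ followed by a sequence of blowings-down $Y\to V$. The number of these takes its least value $n(f)$ exactly when $Y\setminus U$ contains no $(-1)$-curve. This \emph{minimal decomposition} is unique, because the points blown up in it are precisely the successive centres of the valuations given by the contracting curves.

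If $V$ is a zigzag surface, so is $Y$. Theorem~\ref{factor} therefore applies to every birational morphism of affine zigzag surfaces. By a \emph{filtration of $f$} we mean a filtration of $U\subseteq Y$.

If $U\cong\aff^2$ is open in a surface $Y$, the curves of $Y\setminus U$ form a basis of $\Pic Y$. Hence every filtration of $f\in\BirA$ has length $n(f)$.
\end{parag}

\begin{example}
In Russell's example the missing curves are $y=x$, $y=-x$ and $y=x^2$, and $Y$ is the blowing-up of their three intersection points. The two lines become $(-1)$-curves. The parabola does so after two blowings-up at infinity. Write a chain as its list of self-intersections, $\sim$ for moves and $\to$ for attachments. We find the filtration
\[
[1]\sim[1,0,-2]\to[1,-1,-2]\sim[3]\to[2]\to[1],
\]
in which the parabola is attached first. The discriminants are $1,3,2,1$.
\end{example}

\section{Construction of all birational endomorphisms of $\aff^2$}\label{sec3}

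\begin{parag}
Consider sequences $(v_1,\dots,v_n)$ of primitive vectors of $\Integ^2$, each taken up to sign. Put
\[
\rho_0=e_1,\qquad\rho_i=T_{v_i}(\rho_{i-1}),\qquad d_i=\text{the first coordinate of }\rho_i .
\]
The sequence is \emph{admissible} if all $d_i$ are positive and $d_n=1$. It is \emph{indecomposable} if, in addition, $n\ge1$ and $d_i>1$ for $0<i<n$.

A \emph{Hurwitz move} replaces two consecutive terms $(v,v')$ by $(v',T_{v'}v)$ or by $(T_v^{-1}v',v)$. These operations are mutually inverse. They preserve the product $T_{v'}T_v$, because $gT_vg^{-1}=T_{gv}$ for $g\in\mathrm{SL}_2(\Integ)$.

Define arguments $\varphi_i$ of the $\rho_i$ by $\varphi_0=0$ and $0\le\varphi_{i-1}-\varphi_i<\pi$. Then
\begin{equation}\label{angle}
d_1,\dots,d_i>0\iff\varphi_i>-\pi/2 .
\end{equation}
\end{parag}

\begin{lemma}\label{hurwitz}
A sequence is admissible if and only if it is obtained by Hurwitz moves from a sequence $(e_1,\dots,e_1,e_2,\dots,e_2)$, in which either block may be empty.
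\end{lemma}

\begin{proof}
Lift $T_v$ to the universal cover of $\Reals^2\setminus\{0\}$ so that it fixes the points over $\Reals v$. A conjugate of such a lift is again such a lift. So Hurwitz moves preserve the product of the lifts, hence $\rho_n$ and $\varphi_n$. By \eqref{angle} they preserve admissibility. The sequences $(e_1,\dots,e_1,e_2,\dots,e_2)$ have all $d_i=1$, so they are admissible.

Conversely, take an admissible sequence which minimizes $\sum d_i$ in its orbit. Suppose that not all $d_i$ equal $1$, and let $i$ be the first index at which $d_i$ is maximal. Write $\rho=\rho_i$, $d=d_i$, $v=v_i$, $v'=v_{i+1}$, with signs chosen so that $a=\det(v,\rho)\ge0$ and $a'=\det(v',\rho)\ge0$. Let $p$ and $-q$ be the first coordinates of $v$ and $v'$. From $\rho_{i-1}=\rho-av$ and $\rho_{i+1}=\rho+a'v'$ we get
\[
0<ap<d,\qquad0\le a'q<d .
\]
We may assume $q\ge0$, changing the sign of $v'$ if $a'=0$. Put $\varepsilon=\det(v',v)$. The identity $\varepsilon\rho=a'v-av'$ gives $\varepsilon d=aq+a'p$.

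The two Hurwitz moves on $(v,v')$ change only $\rho_i$, which becomes $T_{v'}\rho_{i-1}$ or $T_v^{-1}\rho_{i+1}$. The first coordinates of these vectors are
\[
d-ap-a'q+\varepsilon aq\qquad\text{and}\qquad d-ap-a'q+\varepsilon a'p .
\]
One of them is less than $d$, since
\[
\varepsilon\min(aq,a'p)\le\frac{2(ap)(a'q)}{d}<ap+a'q .
\]
This contradicts minimality, so all $d_i=1$.

It follows that each $v_i$ is $\pm e_2$ or $\pm\rho_{i-1}$. If $(v_i,v_{i+1})=(e_2,\rho_i)$, a Hurwitz move turns this pair into $(\rho_{i-1},e_2)$. Moving all the terms $e_2$ to the right in this way, we reach $(e_1,\dots,e_1,e_2,\dots,e_2)$.
\end{proof}

\begin{definition}
Start with $S_0=\aff^2\subset\proj^2$, and give the line at infinity the frame $e_2,\ -e_1-e_2,\ e_1$. A \emph{construction} of length $n$ is a finite succession of moves and of $n$ attachments $S_0\subset\dots\subset S_n$, the frame being carried along as in Section~\ref{sec1}. Its \emph{type} is $(v_1,\dots,v_n)$, where $v_i$ is the label of the component on which the $i$-th attachment is made.
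\end{definition}

\begin{proposition}\label{constr}
\mbox{}
\begin{enumerate}
\item In any construction, $d(S_i)=d_i>0$ for all $i$.
\item A construction of type $(v_1,\dots,v_{n-1})$ can be continued to one of type $(v_1,\dots,v_n)$ whenever $d_n>0$. One may use any moves that make $v_n$ or $-v_n$ a label, and any point other than a node on the corresponding component.
\item If $d_n=1$, then $\Spec\Oeul(S_n)\cong\aff^2$, and $S_n$ is the blowing-up of this plane at $n$ points, possibly infinitely near.
\end{enumerate}
\end{proposition}

\begin{proof}
After $i$ attachments the sector runs from $e_2$ to $\rho_i$ and has angle $\theta_i=3\pi/2+\varphi_i$. By \ref{frames}(a), the chain has $\delta=\det(e_2,\rho_i)=-d_i$, and it is big exactly when $\varphi_i>-\pi/2$. With \eqref{angle}, this proves (a) and shows that the new chain in (b) is big. Moves as in (b) exist by \ref{frames}(c), since a sector of angle greater than $\pi$ has $v_n$ or $-v_n$ in its interior.

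(c) Normalize the last zigzag on the left. The angle from $w_2=-e_2$ to $\rho_n$ is less than $\pi$, and $\det(-e_2,\rho_n)=1$. By \ref{frames}(d) we may blow down to $Z_1+Z_2$, with $Z_1^2=0$. By shifts and inverse shifts we arrange $Z_2^2=-1$, and then contract $Z_2$. The boundary is now one nonsingular rational curve $L$ with $L^2=1$, on a rational surface. So $|L|$ defines a birational morphism to $\proj^2$, for which $L$ is the inverse image of a line. The number of points blown up is the rank of $\Pic S_n$, which is $n$.
\end{proof}

A construction of admissible type thus \emph{yields} an element
\[
f:\aff^2=S_0\subseteq S_n\longrightarrow\Spec\Oeul(S_n)\cong\aff^2
\]
of $\BirA$, well defined up to equivalence, with $n(f)\le n$. In algebraic terms, the two components of $f$ generate the ring of those polynomials which have no pole along any of the $n$ attached curves.

\begin{proposition}\label{irred}
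A non-unit $f\in\BirA$ is reducible if and only if it has a filtration $S_0\subset\dots\subset S_n$ with $d(S_i)=1$ for some $0<i<n$.
\end{proposition}

\begin{proof}
By \ref{moves}, every filtration of $f$ comes from a construction. If $d(S_i)=1$, then $S_i$ is the blowing-up of a plane at $i$ points, by \ref{constr}(c). The morphism $S_i\subset S_n\to\aff^2$ factors through this plane, so $f=h\circ g$ with $g,h\in\BirA$. As $S_0\subset S_i$ is minimal, $n(g)=i$. So $0<n(g)<n(f)$, and neither $g$ nor $h$ is a unit.

Conversely, let $f=h\circ g$ with $g,h$ non-units, and let $\aff^2\subset Y_g\to\aff^2$ and $\aff^2\subset Y_h\to\aff^2$ be their minimal decompositions. Performing the blowings-up of $g$ on $Y_h$ gives a surface $Y$ with $\aff^2\subset Y_g\subset Y$. Since $n(f)=n(g)+n(h)$ by \cite[2.12]{Dai1}, $Y$ is the minimal decomposition of $f$. Apply \ref{factor} to $\aff^2\subset Y_g$ and to $Y_g\subset Y$. We get a filtration of $f$ through $Y_g$, and $d(Y_g)=1$.
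\end{proof}

To produce irreducible endomorphisms we must control all their filtrations. The next lemma shows that two consecutive attachments can always be prevented from commuting.

\begin{lemma}\label{rigid}
In \ref{constr}(b), let $n\ge2$ and $C=S_{n-1}\setminus S_{n-2}$. The last attachment can be made so that its centre is off the closures of all previously attached curves and $S_n\setminus C$ is not a zigzag surface.
\end{lemma}

\begin{proof}
The sector of $S_{n-1}$ runs from $w_0=e_2$ to $\rho=\rho_{n-1}$, and $\pi<\theta<2\pi$. Its interior is the union of the open half-plane $\Pi$ swept from $w_0$ to $-w_0$ and the open half-plane $\Pi'$ swept from $-\rho$ to $\rho$. We have $-w_0\in\Pi'$ and $-\rho\in\Pi$. In every completion, the closure $\bar C$ of $C$ meets the boundary at a single point $P$.

Suppose that $P$ is not a node and lies on a component with label in $\Pi$. Normalize on the left, with centres different from $P$. Then $P\in Z_1$. As long as $P=Z_1\cap Z_2$, a shift lowers $\bar C\cdot Z_2$; after that, each shift raises $\bar C^2$. Each shift also replaces $w_1$ by $w_1-w_0$, and so raises $\delta(Z-Z_1)=\det(w_1,\rho)$ by $d_{n-1}$. We can therefore reach the following position:
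\begin{equation}\label{pos}
P\in Z_1\setminus Z_2,\qquad\bar C^2\ge0,\qquad\delta(Z-Z_1)>1,
\end{equation}
with the direction of $w_1$ as close as we please to that of $-w_0$. If the label is in $\Pi'$, we can reach the symmetric position on the right.

Just after $C$ is attached, $P$ is not a node, so one of the two positions can be reached. In position \eqref{pos} we may assume $w_1\in\Pi'$, so the position on the right can be reached from it; and vice versa. Thus both can be reached.

Choose the sign of $v_n$ so that it is interior to the sector. By symmetry assume $v_n\in\Pi$, and take position \eqref{pos} with $v_n$ strictly between $w_0$ and $w_1$. Put $H=Z_1$. Make $v_n$ a label by blowing up over a point of $H$ other than $P$. This creates a trivial branch at $H$. Now attach at a general point of the component labelled $v_n$. One self-intersection in the new branch drops, so its $\delta$ becomes greater than $1$.

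Blow up over $P$ to obtain a completion of $S_n\setminus C$. Its boundary has three essential branches at $H$. Two of them have $\delta>1$: the new branch and the former $Z-Z_1$. The third supports the total transform of $\bar C$ and so is not negative definite. By \ref{local}, $S_n\setminus C$ is not a zigzag surface.
\end{proof}

\begin{theorem}\label{class}
The admissible sequences are those obtained by Hurwitz moves from the sequences $(e_1,\dots,e_1,e_2,\dots,e_2)$, and the following hold.
\begin{enumerate}
\item Every admissible sequence is the type of a construction, and every construction of admissible type yields an element of $\BirA$.
\item Every $f\in\BirA$ is yielded by a construction of admissible type and of length $n(f)$.
\item Every admissible sequence of length $n$ is the type of a construction yielding an endomorphism $f$ with $n(f)=n$, with $n$ missing curves, and with only one filtration.
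\item A sequence of length $n$ is the type of a construction yielding an irreducible $f$ with $n(f)=n$ if and only if it is indecomposable.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is \ref{hurwitz}, and (a) follows from \ref{constr}.

(b) By \ref{factor} and \ref{mindec}, $f$ has a filtration of length $n=n(f)$. By \ref{moves} it comes from a construction. Since $S_n$ is a blowing-up of $\aff^2$, we have $d(S_n)=1$. So the type is admissible by \ref{constr}(a).

(c) Make every attachment after the first as in \ref{rigid}. Then $S_n\setminus S_0$ consists of $n$ curves, none of them complete. So $S_0\subseteq S_n$ is minimal, $n(f)=n$, and these curves map onto $n$ missing curves. A filtration differing from ours in the $i$-th term only would have $S_{i+1}\setminus(S_i\setminus S_{i-1})$ as that term, and this is not a zigzag surface. So no filtration is adjacent to ours. By \ref{factor} there is no other.

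(d) If $n(f)=n$, the construction is a filtration of $f$. If moreover $f$ is irreducible, the type is indecomposable by \ref{irred}. Conversely, given an indecomposable sequence, take $f$ as in (c). Its only filtration has $d(S_i)>1$ for $0<i<n$, so $f$ is irreducible by \ref{irred}.
\end{proof}

\begin{example}
Put $u=(1,-1)$, $u'=(2,-1)$ and $u''=(1,-2)$. The Hurwitz orbit of $(e_1,e_2)$ has three elements, and those of $(e_1,e_1,e_2)$ and $(e_1,e_2,e_2)$ have eight each. Running through them gives all indecomposable sequences of lengths $2$ and $3$:
\[
\begin{array}{l|l}
(d_0,\dots,d_n)&\text{sequences}\\ \hline
(1,2,1)&(u,e_1)\\
(1,2,2,1)&(u,u',e_1),\quad(u,e_2,u)\\
(1,2,3,1)&(u,u,u'),\quad(u,u,e_1)\\
(1,3,2,1)&(u',e_1,e_1),\quad(u'',u,u)
\end{array}
\]
In length $4$ there are infinitely many. For $j\ge1$, take $v_1=v_2=(j+1,-j)$ and $v_3=v_4=(j,1-j)$. Then
\[
(d_0,\dots,d_4)=(1,\ j^2+j+1,\ 2j^2+2j+1,\ j^2+j+1,\ 1).
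\]
By \ref{class}(c), zigzag surfaces of arbitrarily large discriminant are thus unavoidable in Theorem~\ref{factor}, even for endomorphisms with $n(f)=4$.
\end{example}

\begin{corollary}
Every non-unit $f\in\BirA$ has a missing curve which, in a suitable coordinate system, is either a coordinate axis or is parametrized by two nonconstant polynomials of relatively prime degrees.
\end{corollary}

\begin{proof}
Take a construction of $f$ of length $n=n(f)$. The curve $C=S_n\setminus S_{n-1}\cong\aff^1$ is closed in $S_n$, so it maps birationally onto a missing curve. Its closure meets the last zigzag $Z$ transversally, on a component with label $v=\pm v_n$. Blowing up away from $\bar C$, make $-e_2$ and $-\rho_n$ labels, and put
\[
F=\sum_i\max\big(\det(e_2,w_i),0\big)Z_i,\qquad F'=\sum_i\max\big(\det(w_i,\rho_n),0\big)Z_i .
\]
By \ref{frames}(d), each of these is the total transform of a nonsingular rational curve of self-intersection $0$. So they are the polar divisors of functions $x,y\in\Oeul(S_n)$. The divisor $F$ has degree $1$ on the component labelled $-e_2$ and degree $0$ on the others. Hence $F\cdot F'=\det(-e_2,\rho_n)=1$, and $(x,y)$ is a birational morphism from the target plane to $\aff^2$.

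The supports of $F$ and $F'$ cover $Z$, so this morphism has no contracting curve. It is therefore an isomorphism \cite[Section~2]{CD1}. The degrees of $x$ and $y$ on $C$ are $\max(\det(e_2,v),0)$ and $\max(\det(v,\rho_n),0)$. If one of them is zero, the missing curve is an axis after a translation. Otherwise they are relatively prime, because $v$ is primitive and $e_2,\rho_n$ is a basis of $\Integ^2$.
\end{proof}

\section{Surfaces birationally dominated by $\aff^2$}\label{sec4}

Theorem~\ref{factor} allows us to transport information from $\aff^2$ to any zigzag surface containing it. We use this to find an obstruction to the existence of birational morphisms from $\aff^2$. Say that a divisor $\Gamma$ on a projective surface $X$, not necessarily effective, has \emph{genus zero} if $\Gamma^2+K_X\cdot\Gamma=-2$. If $\sigma$ is a blowing-up with exceptional curve $E$, then passing from $\Gamma$ to $\sigma^*\Gamma-aE$ lowers $\Gamma^2+K\cdot\Gamma$ by $a(a-1)$.

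\begin{lemma}\label{virtual}
Let $Z=Z_1+\dots+Z_m$ be a zigzag on $X$ such that $X\setminus Z$ has an open subset $U\cong\aff^2$. Then there is a divisor $\Gamma$ of genus zero with $\Gamma\cdot Z_1=1$ and $\Gamma\cdot Z_i=0$ for $i>1$.
\end{lemma}

\begin{proof}
Consider the property that such a divisor exists for each of the two ends of the zigzag. It holds for a line in $\proj^2$. By pulling back, it is preserved by attachments and by blowing up points off the zigzag.

It is also preserved by moves. For a blowing-up $\sigma$ with exceptional curve $E$, take $\sigma^*\Gamma-E$ if $E$ becomes the end under consideration, and $\sigma^*\Gamma$ otherwise. Conversely, a divisor with the required intersection numbers on the blown-up surface has this form, so its direct image has the required properties.

Contract $(-1)$-curves disjoint from $Z\cup U$ until the inclusion of $U$ is minimal. The lemma now follows from \ref{factor} and \ref{moves}.
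\end{proof}

\begin{lemma}\label{hull}
Let $X\to\proj^1$ be a $\proj^1$-fibration, and let $\Gamma$ be a divisor of genus zero and of degree $1$ on the fibres. Let $B$ be a connected union of components of a fibre $\Phi$, on each of which $\Gamma$ has degree $0$. Then $\Phi$ has a component of multiplicity one outside $B$.
\end{lemma}

\begin{proof}
Write $X$ as an iterated blowing-up of a $\proj^1$-bundle, and consider the direct image of $\Gamma$ at each stage. On the bundle, every divisor of degree $1$ on the fibres has genus zero. So each blowing-up replaces $\Gamma$ by $\sigma^*\Gamma-aE$ with $a\in\{0,1\}$. The \emph{degree} of a component will mean its intersection number with $\Gamma$. The new component has degree $a$, and the degrees of the components through the centre drop by $a$.

At each stage, let the \emph{hull} be the smallest subtree of the fibre containing all components of multiplicity one. A component of the hull remains in the hull. A blowing-up adds its exceptional curve to the hull exactly when the centre is a node of the hull or a nonsingular point of the fibre on a component of multiplicity one. By induction, all neighbours of a component of multiplicity one are in the hull.

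We claim that at each stage one of the following holds:
\begin{itemize}
\item[(i)] some component of the hull has negative degree;
\item[(ii)] some component $A$ of multiplicity one has degree $1$, and the other components of the hull have degree $0$.
\end{itemize}
Initially (ii) holds. Condition (i) persists, and (ii) persists if $a=0$ or if the centre is off the hull. Assume (ii), with $a=1$ and the centre on the hull. If the centre lies on a component of the hull other than $A$, we get (i). If not, it lies on $A$ and on no other component of the fibre. Then (ii) holds with the exceptional curve in place of $A$. This proves the claim.

So the hull of $\Phi$ is not contained in $B$. Since $B$ is connected, it omits a component of multiplicity one.
\end{proof}

\begin{theorem}\label{dominated}
Let $S$ be a nonsingular affine surface, and let $u:S\to\aff^1$ be a surjective morphism whose generic fibre is the affine line over $\bk(u)$. The following are equivalent:
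\begin{enumerate}
\item there is a birational morphism $\aff^2\to S$;
\item every fibre of $u$ has a component of multiplicity one;
\item $S$ has an open subset isomorphic to $\aff^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $u$ to a $\proj^1$-fibration on a completion of $S$. The boundary is connected and has just one horizontal component $H$, which is a section.

It is trivial that (c) implies (a). That (b) implies (c) is classical. Indeed, $H$ together with any fibre is a tree, and $S$ contains no complete curve. So each component of a fibre of $u$ meets the rest of this tree at one point only, which is on the boundary. Blow down each fibre over $\aff^1$ to the closure of a component given by (b). We see that deleting the other components from $S$ leaves a $\proj^1$-bundle over $\aff^1$ minus a section, that is, $\aff^2$.

Assume (a). After further blowings-up, the completion becomes a surface $X$ which is a completion of the source $U\cong\aff^2$. Let $D=X\setminus U$, and let $D'\subseteq D$ be the inverse image of the boundary of $S$. The reduced fibre $F$ over $\infty$ lies in $D'$ and is not negative definite. So $D$ has a root in $F$.

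For $t\in\aff^1$, let $B_t$ be the branch of $D$ at $H$ passing through the point of $H$ over $t$; it may be empty. Every horizontal curve meets $F$, so $B_t$ lies in the fibre over $t$. It contains all components of $D'$ in that fibre, because $D'$ is connected and $H$ is its only horizontal component.

Blow down the $B_t$ as far as possible. By \ref{local}(b), at most one of them remains nonempty, and it is a chain meeting $H$ at one end. Next blow down $F$ to its component meeting $H$. Then $F+H+\sum_tB_t$ has become a zigzag $Z$, in which $Z_1$ is a full fibre and $Z_2=H$, and whose complement contains $U$.

By \ref{virtual} and \ref{hull}, the fibre over each $t\in\aff^1$ has a component of multiplicity one outside $Z$. Its strict transform in $X$ is not in $B_t$, hence not in $D'$. So it lies over a curve or a point of $S$, and $u-t$ vanishes to order one along it. In either case $u-t$ has multiplicity one at some point of $S$. This proves (b).
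\end{proof}

\begin{remark}
Let $\bk=\mathbb{C}$, and suppose that the only degenerate fibre of $u$ is $u^{-1}(0)$, with two components of multiplicities $2$ and $3$. Then $S$ is rational and simply connected, and its units are constant. It is dominated by $\aff^2$, as one sees by extracting a square root of $u$. By Theorem~\ref{dominated}, no dominant morphism $\aff^2\to S$ is birational.
\end{remark}

\end{document}
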